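\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand\themaintheorem{\Alph{maintheorem}}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\name[1]{\textsc{#1}}
\newcommand\CC{\mathbb C}
\newcommand\mm{\mathfrak m}
\newcommand\BCM[1]{\mathcal B(#1)}
\DeclareMathOperator*{\ulim}{ulim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title[Big Cohen-Macaulay Algebras without Duality]{Canonical Big Cohen-Macaulay Algebras without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Schoutens' theorem that ultraproducts of absolute integral closures are weakly functorial balanced big Cohen-Macaulay algebras over local domains essentially of finite type over $\mathbb C$. The Hochster-Huneke theorem is not assumed. We prove the case that is needed, replacing the local duality in the argument of Huneke and Lyubeznik by the equational criterion for flatness.
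\end{abstract}

\maketitle

\section{Introduction}

In \cite{HH}, \name{Hochster} and \name{Huneke} prove that the absolute integral closure $R^+$ of an excellent local domain $R$ of prime characteristic is a balanced big Cohen-Macaulay algebra. The terminology is as follows. A sequence $y_1,\dots,y_r$ is \emph{weakly regular} on a module $M$ if each $y_j$ acts injectively on $M/(y_1,\dots,y_{j-1})M$. An algebra $B$ over a Noetherian local ring $(R,\mm)$ is \emph{balanced big Cohen-Macaulay} if $\mm B\neq B$ and every system of parameters of $R$ is weakly regular on $B$.

In \cite{Sch}, \name{Schoutens} finds a substitute for $R^+$ in characteristic zero. Call a domain \emph{$\CC$-affine} if it is a finitely generated $\CC$-algebra or the localization of one at a prime ideal. Such a domain $R$ has \emph{approximations} $R_p$ of characteristic $p$ (see \S\ref{s:approx}), and one defines $\BCM R$ to be the ultraproduct of the $R_p^+$. His main theorem, in its precise form \cite[Theorem 2.4]{Sch}, is the following.

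\begin{maintheorem}[\name{Schoutens}]\label{T:A}
Let $R$ be a local $\CC$-affine domain.
\begin{enumerate}
\item\label{i:bcm} $\BCM R$ is a balanced big Cohen-Macaulay $R$-algebra.
\item\label{i:fun} Every $\CC$-algebra homomorphism from $R$ to a local $\CC$-affine domain $S$ fits into a commutative square of $\CC$-algebras
\[
\begin{CD}
R @>>> S\\
@VVV @VVV\\
\BCM R @>>> \BCM S.
\end{CD}
\]
\item\label{i:fin} If this homomorphism is finite and injective, then $\BCM R=\BCM S$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{Sch} transfers systems of parameters to characteristic $p$ and then quotes \cite{HH}, where the difficulty lies. The simplest complete proof known to me is obtained by substituting for \cite{HH} the argument of \name{Huneke} and \name{Lyubeznik} \cite{HL}. They induct on the dimension and proceed in two steps. First they construct a finite extension in whose local cohomology the lower local cohomology of the given ring has an image of finite length. Then they kill this image by solving additive equations. For the first step, one presents the ring as an image of a Gorenstein ring and dualizes. One then localizes at each non-maximal associated prime of an Ext module, dualizes again with a shift in degree, and takes the compositum of the extensions supplied by induction.

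The later variants of \name{Bhatt} \cite[\S5]{Bh12} and \name{Quy} \cite{Quy} retain local duality at this point. Another proof, in \cite{BBLSZ}, uses perverse sheaves and a Riemann-Hilbert correspondence.

The purpose of this paper is to show that the first step reduces to clearing a denominator, provided the induction is carried out on the following statement.

\begin{maintheorem}\label{T:B}
If $A$ is a regular domain of characteristic $p>0$, then $A^+$ is flat over $A$.
\end{maintheorem}

This is known as a consequence of the Cohen-Macaulay property (see \cite[6.7]{HH} and \cite[Corollary 2.3]{HL}), but here it is proved first. Suppose that $(A,\mm)$ is local and $0\neq y\in\mm$. By induction, $A^+[1/y]$ is flat. Hence the inclusion of a finite $A$-subalgebra into $A^+$, multiplied by a power of $y$, factors through a free module. A free module has no lower local cohomology, and the required finiteness follows at once. No duality, associated primes, shift in degree or construction of finite extensions is involved.

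Flatness also shortens the passage to characteristic zero. We choose a Noether normalization over $\CC$ and transfer only the regularity of its variables, so that no transfer theorem for dimensions or systems of parameters is needed. Theorem~\ref{T:B} is proved in Section~\ref{s:flat} and Theorem~\ref{T:A} in Section~\ref{s:bcm}. Besides textbook commutative algebra valid in all characteristics, we quote only the facts by which approximations of rings and homomorphisms are defined.

Several ideas are borrowed. The two-step plan is that of \cite{HL}. Lemma~\ref{L:add} is a form of the equational lemma of \cite{HH} and \cite[Lemma 2.2]{HL}, and its proof by an exact sequence is an elementary version of \cite[Proposition 5.1]{Bh12}. Comparing a finite extension with a free module, up to a multiplier, is a familiar device in tight closure theory. The deduction of flatness from the vanishing of local cohomology is standard (compare \cite[\S2.1]{Bh20}), and assertion \eqref{i:fun} is proved as in \cite{Sch}. What I have not found in the literature is the use of flatness as the induction hypothesis to produce an $\mm$-primary ideal of multipliers, and thereby to remove duality.

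\subsection*{Remark on generality}
Theorem~\ref{T:A} is obtained in full: the residue field of $R$ may be transcendental over $\CC$, and the homomorphism in \eqref{i:fun} need not be local. In prime characteristic, the method gives the Hochster-Huneke theorem for local affine domains and for complete local domains (Remark~\ref{R:HH}). The larger classes of rings in \cite{HH,HL,Quy} play no role in Theorem~\ref{T:A} and are not treated here.

\section{Flatness in prime characteristic}\label{s:flat}

\subsection{Absolute integral closure}
For a domain $A$ with fraction field $K$, we write $A^+$ for the integral closure of $A$ in an algebraic closure $\overline K$. It is unique up to $A$-algebra isomorphism, and its formation commutes with localization. If $A\subset D$ is an integral extension of domains, then $A^+=D^+$.

\subsection{Local cohomology and flat modules}\label{s:cech}
Let $(A,\mm)$ be a regular local ring of dimension $d\geq1$, with $\mm=(x_1,\dots,x_d)$. For an $A$-module $M$, the local cohomology $H^i_\mm(M)$ is the cohomology of the \v Cech complex
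\[
C^\bullet(M)\colon\quad 0\to M\to\bigoplus_jM_{x_j}\to\bigoplus_{j<l}M_{x_jx_l}\to\dots\to M_{x_1\cdots x_d}\to0,
\]
with $M$ in degree zero. It commutes with direct limits. We use three standard facts.
\begin{itemize}
\item[(a)] If $M$ is finitely generated, then $H^i_\mm(M)$ is Artinian \cite[Theorem 7.1.3]{BS}. If $M$ is free, then $H^i_\mm(M)=0$ for $i<d$ \cite[Theorem 6.2.7]{BS}.
\item[(b)] Every homomorphism from a finitely presented module to a flat module factors through a free module of finite rank. This is the equational criterion for flatness \cite[Corollary 6.6]{Eis}.
\item[(c)] The ring $A$ has global dimension $d$, so that $\Tor^A_{d+1}$ vanishes identically \cite[Chapter 19]{Eis}.
\end{itemize}

Assume now that $A$ has characteristic $p$. For an $A$-algebra $D$, taking $p$-th powers in each summand is an additive endomorphism of $C^\bullet(D)$. It induces the Frobenius action $F$ on $H^i_\mm(D)$, which is natural in $D$.

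\begin{lemma}\label{L:add}
For $e\geq1$ and $a_0,\dots,a_{e-1}\in A$, the operator $F^e-\sum_{j<e}a_jF^j$ is bijective on every $H^i_\mm(A^+)$.
\end{lemma}

\begin{proof}
Put $B:=A^+$ and $g(Z):=Z^{p^e}-\sum_{j<e}a_jZ^{p^j}$. This polynomial is additive and monic, so its roots in $\overline K$ form a subgroup $V$ of $B$. For $0\neq y\in A$, the ring $B_y$ is integrally closed in $\overline K$. Hence $g\colon B_y\to B_y$ is surjective, with the same kernel $V$ for every $y$. We get an exact sequence of complexes of abelian groups
\[
0\to V^\bullet\to C^\bullet(B)\xrightarrow{\ g\ }C^\bullet(B)\to0,
\]
where $V^\bullet$ has a copy of $V$ in place of each summand of $C^\bullet(B)$. Thus $V^\bullet$ is the tensor product of $V$ with $d\geq1$ copies of the contractible complex $\mathbb Z\xrightarrow{1}\mathbb Z$. It is therefore exact, and $g$ induces a bijection on cohomology.
\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}
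Since flatness is a local property, we may assume that $(A,\mm)$ is local. We induct on $d:=\dim A$, the case of a field being trivial. Let $d\geq1$, keep the notation of \S\ref{s:cech}, and put $B:=A^+$. By induction, $B_P=(A_P)^+$ is flat over $A_P$ for each prime $P\neq\mm$. Hence $B_y$ is flat over $A$ for each non-zero $y\in\mm$.

We claim that $H^i_\mm(B)=0$ for $i<d$. Any $\eta\in H^i_\mm(B)$ lies in the image $E$ of $H^i_\mm(D)\to H^i_\mm(B)$ for some module-finite $A$-subalgebra $D\subset B$. For each $j$, fact (b) factors the inclusion $D\subset B_{x_j}$ into $A$-linear maps
\[
D\xrightarrow{\ \alpha\ }L\xrightarrow{\ \beta\ }B_{x_j},
\]
with $L$ free of finite rank. For large $n$, the map $x_j^n\beta$ takes its values in $B$. So the map $D\to B$ given by multiplication by $x_j^n$ factors through $L$. Since $H^i_\mm(L)=0$, we get $x_j^nE=0$. Thus $E$ is killed by a power of $\mm$. Being Artinian by (a), it has finite length. As $E$ is stable under $F$, some $F^e\eta$ with $e\geq1$ is an $A$-linear combination of $\eta,F\eta,\dots,F^{e-1}\eta$. Lemma~\ref{L:add} gives $\eta=0$, proving the claim.

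The claim says that the sequence
\[
0\to B\to C^1(B)\to\dots\to C^d(B)\to H^d_\mm(B)\to0
\]
is exact. The modules $C^1(B),\dots,C^d(B)$ are flat by the first paragraph. By dimension shifting and (c),
\[
\Tor_1^A(M,B)\cong\Tor^A_{d+1}(M,H^d_\mm(B))=0
\]
for every $A$-module $M$. Hence $B$ is flat.\qed

\section{Big Cohen-Macaulay algebras}\label{s:bcm}

\subsection{Approximations}\label{s:approx}
Let $k_p$ be the algebraic closure of $\mathbb F_p$. Fix a non-principal ultrafilter on the set of prime numbers, to which the words \emph{almost all} refer, and an isomorphism of $\CC$ with the ultraproduct $\ulim_pk_p$. Choosing representatives for the coefficients of $f\in\CC[X]$, with $X$ a finite tuple of variables, gives \emph{approximations} $f_p\in k_p[X]$. Any finite set of polynomial identities remains valid for almost all approximations. For an ideal $I$, let $I_p$ be generated by approximations of a finite set of generators of $I$. Inclusions of ideals are witnessed by identities, so they too hold for almost all $p$.

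The approximations of $D=\CC[X]/I$ are the rings $D_p:=k_p[X]/I_p$, and those of its localization $R=D_P$ at a prime $P$ are the rings $R_p:=(D_p)_{P_p}$. The construction rests on the following facts; see \cite{DS} and \cite[\S3 and Theorem 4.4]{NSTC}.
\begin{itemize}
\item[(d)] If $P$ is prime and $f\notin P$, then $P_p$ is prime and $f_p\notin P_p$ for almost all $p$. In particular, if $R$ is a $\CC$-affine domain, then almost all $R_p$ are domains, each $r\in R$ has approximations $r_p\in R_p$, and these define a homomorphism $R\to\ulim_pR_p$.
\item[(e)] A $\CC$-algebra homomorphism $\varphi\colon R\to S$ of $\CC$-affine domains induces, for almost all $p$, $k_p$-algebra homomorphisms $\varphi_p\colon R_p\to S_p$ such that $\varphi_p(r_p)$ approximates $\varphi(r)$ for each $r\in R$. In particular, two presentations of $R$ give isomorphic approximations for almost all $p$.
\end{itemize}
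By definition, $\BCM R:=\ulim_pR_p^+$, an $R$-algebra by (d).

\begin{lemma}\label{L:fin}
If $A\subset D$ is a finite extension of domains of finite type over $\CC$, then $A_p\to D_p$ is finite and injective for almost all $p$.
\end{lemma}

\begin{proof}
Write $D=A[Y_1,\dots,Y_s]/(f_1,\dots,f_m)$, including among the $f_j$ a monic polynomial in $A[Y_l]$ for each $l$. These stay monic in almost all approximations, which gives finiteness.

Let $K$ be the fraction field of $A$, so that $K_p$ is that of $A_p$. The $Y_l$ act on the non-zero finite-dimensional vector space $D\otimes_AK$ by commuting matrices at which all $f_j$ vanish. For almost all $p$, the approximations of these matrices commute and annul the approximations of the $f_j$. They define an $A_p$-algebra homomorphism from $D_p$ to a non-zero matrix ring over $K_p$. Since $A_p$ embeds in that ring, it embeds in $D_p$.
\end{proof}

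\subsection{Parameters and variables}
Two more standard facts allow us to exchange parameters for the variables of a polynomial ring.
\begin{itemize}
\item[(f)] (Noether normalization \cite[Theorem 13.3]{Eis}.) Let $D$ be a domain of finite type over a field $k$, and $J$ a proper ideal of height at least $i$. Then $D$ is finite over a polynomial subring $k[T_1,\dots,T_n]$ with $T_1,\dots,T_i\in J$.
\item[(g)] (Rees' formula \cite[Lemma 1.2.4]{BH}.) Let $I$ be an ideal of a ring $R$, and $M$ an arbitrary $R$-module. If $y_1,\dots,y_r\in I$ is weakly regular on $M$, then
\[
\Hom_R(R/I,M/(y_1,\dots,y_r)M)\cong\Ext^r_R(R/I,M).
\]
\end{itemize}

\subsection{Proof of Theorem~\ref{T:A}\eqref{i:bcm}}\label{s:proof}
Put $B:=\BCM R$, and let $\mm$ be the maximal ideal of $R$. By lying over, the maximal ideal of $R_p$ generates a proper ideal of $R_p^+$. An expression of $1$ as a $B$-linear combination of generators of $\mm$ would contradict this for almost all $p$. Hence $\mm B\neq B$.

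Let $x_1,\dots,x_d$ be a system of parameters of $R$. Fix $1\leq i\leq d$ and assume inductively that $x_1,\dots,x_{i-1}$ is weakly regular on $B$. Since $R$ is a catenary local domain, $I:=(x_1,\dots,x_i)R$ has height $i$. Write $R=D_P$ with $D$ a domain of finite type over $\CC$. The minimal primes of $I\cap D$ are the contractions of those of $I$, so $I\cap D$ has height $i$ as well. By (f), the ring $D$ is finite over a polynomial subring $A=\CC[T_1,\dots,T_n]$ with $T_1,\dots,T_i\in I$.

For almost all $p$, Lemma~\ref{L:fin} gives $D_p^+=A_p^+$, and this ring is flat over $A_p=k_p[T_1,\dots,T_n]$ by Theorem~\ref{T:B}. Its localization $R_p^+$ is then also flat over $A_p$. So $T_1,\dots,T_i$ is weakly regular on almost all $R_p^+$, and hence on $B$ by \L o\'s' Theorem. Applying (g) twice, we obtain
\begin{align*}
\Hom_R(R/I,B/(x_1,\dots,x_{i-1})B)&\cong\Ext_R^{i-1}(R/I,B)\\
&\cong\Hom_R(R/I,B/(T_1,\dots,T_{i-1})B).
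\end{align*}
The last module is zero, because $T_i\in I$ acts injectively on $B/(T_1,\dots,T_{i-1})B$. The first module is the kernel of $x_i$ on $B/(x_1,\dots,x_{i-1})B$. This completes the induction.\qed

\subsection{Proof of Theorem~\ref{T:A}\eqref{i:fun}}
Let $\varphi_p\colon R_p\to S_p$ be as in (e). Choose a prime $N_p$ of $R_p^+$ lying over $\ker\varphi_p$. The domain $R_p^+/N_p$ is integral over $\varphi_p(R_p)$, so it embeds, over that ring, in the algebraic closure of the fraction field of $S_p$. Its image is integral over $S_p$. Thus $\varphi_p$ extends to a homomorphism $R_p^+\to S_p^+$, and the ultraproduct of these extensions completes the square.\qed

\subsection{Proof of Theorem~\ref{T:A}\eqref{i:fin}}
Write $R=A_P$ with $A$ a domain of finite type over $\CC$. After multiplication by elements of $A\setminus P$, a finite set of generators of $S$ over $R$ becomes integral over $A$. Hence $S=D\otimes_AR$ for a finite extension $A\subset D$ inside $S$. Let $Q$ be the contraction to $D$ of the maximal ideal of $S$, so that $S=D_Q$. Since $PS$ is primary to that maximal ideal, there are $s\in A\setminus P$ and $n\geq1$ with
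\[
sQ^n\subset PD\subset Q.
\]
For almost all $p$, the same inclusions hold for the approximations, $s_p\notin P_p$, and $A_p\subset D_p$ is finite by Lemma~\ref{L:fin}. Any prime of $D_p$ lying over $P_p$ then contains $Q_p$, which in turn contains $P_p$. By incomparability, that prime equals $Q_p$. So the finite extension $D_p\otimes_{A_p}R_p$ of $R_p$ is local, and equals $(D_p)_{Q_p}=S_p$. Therefore $R_p^+=S_p^+$ for almost all $p$, and $\BCM R=\BCM S$.\qed

\begin{remark}\label{R:HH}
The argument of \S\ref{s:proof} also works directly in characteristic $p$. Let $R=D_P$, where the domain $D$ is a finite extension of a regular domain $A$ of characteristic $p$. By Noether normalization and Cohen's structure theorem, this covers all local affine domains and all complete local domains of that characteristic. With $I$ as in \S\ref{s:proof}, the ideal $I\cap A$ has height at least $i$, so it contains an $A$-regular sequence of length $i$. By Theorem~\ref{T:B}, this sequence is weakly regular on the localization $R^+$ of $A^+$. Rees' formula then shows, as before, that $R^+$ is a balanced big Cohen-Macaulay $R$-algebra.
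\end{remark}

\end{document}
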